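\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dr}{\mathtt{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ed}{\stackrel{(d)}{=}}
\DeclareMathOperator{\erf}{erf}

\title{The argmin process of an arbitrary L\'evy process,\\
and a converse for self-similar processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The argmin process records where a path attains its minimum in a sliding window of unit
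length. Pitman and Tang found its transition semigroup for Brownian motion and for stable
processes, and showed that it is Feller. We find the semigroup for every L\'evy process,
and give necessary and sufficient conditions for the Feller property and for the strong
Markov property. Both can fail. We also obtain the joint law of the times and heights of
the $(a,b)$-minima of any L\'evy process, which answers two questions of Pitman and Tang
about Brownian motion. Conversely, we prove that the stable argmin processes are the only
non-constant Markovian ones arising from self-similar processes with stationary increments.
\end{abstract}

\section{Introduction and main results}
Let $(X_t;t\in\R)$ be a real c\`adl\`ag process with stationary increments and $X_0=0$.
Write $X^*_t:=\min(X_{t-},X_t)$, and let $A(s,t)$ be the last time in $[s,t]$ at which
$X^*$ attains its minimum over $[s,t]$. The {\em argmin process} of $X$ is
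\begin{equation}
\alpha_t:=\lim_{u\downarrow t}A(u,u+1)-t\quad\mbox{for }t\ge0.
\end{equation}
It is stationary and c\`adl\`ag, with values in $[0,1]$. For each fixed $t$, we have
$\alpha_t=A(t,t+1)-t$ a.s.

Pitman and Tang \cite[Theorem 1.2]{PT} proved that the argmin process of Brownian motion is
a Feller process, and computed its semigroup. In \cite[Theorem 1.8]{PT} they extended this
to stable processes, and observed that the simple Markov property holds for all L\'evy
processes. To our knowledge, neither the semigroup nor its regularity has been determined
beyond the stable case. We settle both points in general.

Except in Theorem \ref{converse} and Section \ref{s5}, $X$ is a two-sided L\'evy process,
with $\E e^{i\xi X_t}=e^{-t\Psi(\xi)}$ and $\rho(t):=\Pb(X_t>0)$ for $t>0$. We leave out
only the trivial cases $\rho=0$ a.e.\ and $\rho=1$ a.e., in which $\alpha$ is constant.
The descending and ascending ladder time processes have Laplace exponents
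\begin{equation}\label{phi}
\phi(\lambda):=\exp\int_0^\infty(e^{-t}-e^{-\lambda t})\frac{1-\rho(t)}{t}\,dt,\qquad
\widehat\phi(\lambda):=\exp\int_0^\infty(e^{-t}-e^{-\lambda t})\frac{\rho(t)}{t}\,dt.
\end{equation}
Write $\phi(\lambda)=\dr\lambda+\int_{(0,\infty]}(1-e^{-\lambda w})\Pi(dw)$, define
$\widehat\dr$ and $\widehat\Pi$ from $\widehat\phi$ in the same way, and put
\[
r(t):=\Pi(t,\infty]\quad\mbox{and}\quad\ell(t):=\widehat\Pi[t,\infty]\quad\mbox{for }t>0.
\]
For $0\le s\le1$, let $\nu_s$ be the law of $1-s+A(0,s)$. It is known, see Chaumont
\cite{Chaumont}, that for $s>0$,
\begin{equation}\label{nu}
\nu_s(dy)=\widehat\dr\,r(s)\,\delta_{1-s}(dy)
+\ell(y+s-1)\,r(1-y)\,1_{\{1-s<y<1\}}\,dy+\dr\,\ell(s)\,\delta_1(dy).
\end{equation}

\begin{theorem}\label{kernel}
The argmin process of $X$ is Markov, with invariant law $\nu_1$ and the following
transition semigroup on $[0,1]$. For $t\ge1$, $Q_t(x,\cdot)=\nu_1$. For $0<t<1$,
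\begin{equation}\label{Q}
Q_t(x,\cdot)=\begin{cases}
\nu_t&\mbox{for }x=1,\\[4pt]
\displaystyle\frac{r(1-x+t)}{r(1-x)}\,\delta_{x-t}
+\int_{(1-x,\,1-x+t]}\nu_{1-x+t-w}\,\frac{\Pi(dw)}{r(1-x)}&\mbox{for }t\le x<1,\\[14pt]
\displaystyle\frac{r(t-x)}{r(1-x)}\,\nu_1
-\int_{(t-x,\,1-x]}\nu_{1-x+t-w}\,\frac{\Pi(dw)}{r(1-x)}&\mbox{for }0\le x<t.
\end{cases}
\end{equation}
\end{theorem}

The regularity found in the stable case does not persist. Below, the strong Markov property
refers to the right-continuous natural filtration of $\alpha$. The negative statements hold
for every choice of transition kernels.

\begin{theorem}\label{tri}
Exactly one of the following cases occurs.
\begin{enumerate}
\item $\int_0^1\rho(t)\,dt/t=\infty$. Then $(Q_t)$ is a Feller semigroup on $[0,1]$.
\item $\int_0^1\rho(t)\,dt/t<\infty$, and $X$ is not of the form described in case 3. Then
$\alpha$ is strong Markov, but has no Feller transition semigroup on $[0,1]$.
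\item $X$ is a compound Poisson process with positive jumps, minus an independent
subordinator which may be zero. Then $\alpha$ is not strong Markov.
\end{enumerate}
\end{theorem}

By Rogozin's criterion \cite[Section 47]{Sato}, case 1 means that $0$ is regular for
$(0,\infty)$. It contains all processes of unbounded variation. A stable subordinator minus
a linear drift belongs to case 2, and the difference of two Poisson processes to case 3.
We can also say exactly what the argmin process retains of $X$.

\begin{corollary}\label{univ}
Two L\'evy processes have argmin processes with the same law if and only if their functions
$\rho$ agree a.e.\ on $(0,1)$. In particular, every non-zero symmetric L\'evy process which
is not compound Poisson has the same argmin process as Brownian motion.
\end{corollary}

Our second topic is the {\em $(a,b)$-minima set}, defined for $a,b>0$ by
\[
\cM_{a,b}:=\{t\ge a:A(t-a,t+b)=t\}=\{T_1<T_2<\cdots\}.
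\]
For Brownian motion $B$, Leuridan \cite{Leu10} showed that this is a renewal process and
found its law. Related renewal structures, with extrema selected by depth or by slope,
appear in Neveu and Pitman \cite{NP}, Abramson and Evans \cite{AE}, and Leuridan
\cite{Leu26}. For $a=b=1$, Pitman and Tang \cite[Theorem 1.5]{PT} discovered from Laplace
transforms that $T_1-1$ is the sum of two independent copies of the first time $J$ at which
an excursion above the minimum longer than $1$ begins. They asked for an explanation of this
identity, and for the laws of $B_{T_1}$ and $B_{T_{i+1}}-B_{T_i}$.

Let $X^\#_t:=\max(X_{t-},X_t)$, and let $\widehat A(s,t)$ be the first time in $[s,t]$ at
which $X^\#$ attains its maximum over $[s,t]$. Define
\begin{align*}
J_b&:=\inf\{t\ge0:A(t,t+b)=t\},&
\Phi_b(\lambda,\xi)&:=\E\exp\big(-\lambda J_b+i\xi X^*_{J_b}\big),\\
\widehat J_a&:=\inf\{t\ge0:\widehat A(t,t+a)=t\},&
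\widehat\Phi_a(\lambda,\xi)&:=\E\exp\big(-\lambda\widehat J_a+i\xi X^\#_{\widehat J_a}\big).
\end{align*}

\begin{theorem}\label{minima}
Let $a,b>0$.
\begin{enumerate}
\item With independent summands on the right side,
\begin{equation}\label{JJ}
(T_1,X^*_{T_1})\ed\big(\widehat J_a+a,\,X_{\widehat J_a+a}\big)+\big(J_b,\,X^*_{J_b}\big).
\end{equation}
\item The pairs $(T_{i+1}-T_i,\,X^*_{T_{i+1}}-X^*_{T_i})$, $i\ge1$, are i.i.d.\ and
independent of $(T_1,X^*_{T_1})$. If $(\Delta,Z)$ has their common law, then for
$\lambda>0$ and $\xi\in\R$,
\begin{equation}\label{WH}
1-\E e^{-\lambda\Delta+i\xi Z}
=\frac{(\lambda+\Psi(\xi))\,\widehat\Phi_a(\lambda,\xi)\,\Phi_b(\lambda,\xi)}{\ell(a)\,r(b)}.
\end{equation}
\end{enumerate}
\end{theorem}

The two summands in \eqref{JJ} come from cutting the path at a stopping time and reversing
the first piece. This gives the requested explanation. The requested laws are as follows.

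\begin{corollary}\label{BM}
Let $X=B$ be standard Brownian motion. Put $p:=\sqrt{\pi a/2}$, $q:=\sqrt{\pi b/2}$ and
$\chi(z):=\sqrt{\pi z}\,\erf(\sqrt z)+e^{-z}$. Then
\begin{equation}\label{BMgap}
\E e^{-\lambda\Delta+i\xi Z}
=1-\frac{pq\,(2\lambda+\xi^2)}{(\chi(\lambda a)-ip\xi)(\chi(\lambda b)+iq\xi)}.
\end{equation}
Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be independent standard exponential variables.
Then
\[
B_{T_1}\ed p\,\mathbf e_1-q\,\mathbf e_2-\sqrt{2a\,\mathbf e_3},
\]
and $B_{T_{i+1}}-B_{T_i}$ is distributed as $p\,\mathbf e_1$ with probability $q/(p+q)$,
and as $-q\,\mathbf e_1$ otherwise.
\end{corollary}

For $a=b=1$ the height increments are thus Laplace distributed with variance $\pi$. At
$\xi=0$, formula \eqref{BMgap} is a closed form of Leuridan's law, which for $a=b$ is in
\cite{PT}.

Finally, we ask whether the Markov property can hold without independent increments. In the
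self-similar class, no new argmin process appears.

\begin{theorem}\label{converse}
Let $X$ be any self-similar c\`adl\`ag process with stationary increments. Then $\alpha$ is
a.s.\ constant on the event $\{\alpha_0\in\{0,1\}\}$. If this event has probability less
than $1$, then $\alpha$ is Markov if and only if, given $0<\alpha_0<1$, it has the law of
the argmin process of a strictly stable L\'evy process. The argmin process of fractional
Brownian motion with Hurst index $H\in(0,1)$ is Markov if and only if $H=1/2$.
\end{theorem}

\medskip
\noindent{\bf Organization of the paper:}
\begin{itemize}
\item Section \ref{s2} collects the facts from fluctuation theory that we use.
\item Section \ref{s3} contains the proofs of Theorems \ref{kernel} and \ref{tri}, and of
Corollary \ref{univ}.
\item Section \ref{s4} treats the $(a,b)$-minima, and proves Theorem \ref{minima} and
Corollary \ref{BM}.
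\item Section \ref{s5} is devoted to self-similar processes and Theorem \ref{converse}.
\end{itemize}

\section{Background and tools}\label{s2}
Section \ref{s21} is deterministic. Section \ref{s22} recalls excursion theory at the
infimum, and draws some consequences for the function $r$.

\subsection{Windows and splitting of paths}\label{s21}
Order the times by the value of $X^*$, breaking ties in favour of the later time. This is a
total order, and $A(s,t)$ is the least element of $[s,t]$. It exists because $X^*$ is lower
semicontinuous.

\begin{lemma}\label{window}
Let $s\le s'$ and $t\le t'$, and put $g:=A(s,t)$ and $g':=A(s',t')$. Then
\[
g\le g',\qquad g=A(s,t\wedge g'),\qquad g'=A(s'\vee g,t').
\]
\end{lemma}
\begin{proof}
If $g'<g$, both points lie in both intervals, and each precedes the other in the order. This
is impossible. The least element of an interval remains least in any subinterval containing
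it, which gives the two equalities.
\end{proof}

So $u\mapsto A(u,u+1)$ is nondecreasing. Its mean is continuous by stationarity, so it has
no fixed discontinuity. This justifies the remarks following the definition of $\alpha$.

For a time $g$, define the pre-$g$ and post-$g$ paths by
\[
X^g:=\big(g;\,(X_u-X^*_g;\,u<g)\big)\quad\mbox{and}\quad
\Theta_gX:=(X_{g+u}-X^*_g;\,u\ge0).
\]
They determine the order on $(-\infty,g]$ and on $[g,\infty)$ respectively. A path $\omega$
indexed by $[0,\infty)$ is extended by $0$ to negative times. If $\omega_0\ge0$, we put
$\zeta:=\inf\{u>0:\omega^*_u\le0\}$, so that $\{\zeta>c\}=\{A(0,c)=0\}$ for $c>0$. Let $\bP$
be the law of $(X_u;u\ge0)$.

\subsection{Excursions from the infimum}\label{s22}
By \eqref{phi} and Frullani's formula, $\phi(\lambda)\widehat\phi(\lambda)=\lambda$. Hence
$1/\phi$ and $1/\widehat\phi$ are the Laplace transforms of
\begin{equation}\label{U}
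U(ds):=\widehat\dr\,\delta_0(ds)+\ell(s)\,ds\quad\mbox{and}\quad
\widehat U(ds):=\dr\,\delta_0(ds)+r(s)\,ds,
\end{equation}
and $U*\widehat U$ is Lebesgue measure on $[0,\infty)$. Let
$\cL:=\{t\ge0:A(0,t)=t\}$. We call the components of $[0,\infty)\setminus\cL$ its
{\em gaps}, and denote the set of their left ends by $\mathcal G$. The next theorem is
classical. See Bertoin \cite[Chapters III, IV and VI]{Bertoin}, Greenwood and Pitman
\cite{GP}, and Maisonneuve \cite{Mai}, whose exit systems let the path run on after the
excursion ends.

\begin{theorem}\cite{Bertoin,GP,Mai}\label{exc}
\begin{enumerate}
\item $\cL$ is distributed as the closed range of a possibly killed subordinator with
exponent $\phi$, and $\Pb(t\in\cL)=\dr\,\ell(t)$ for $t>0$. If $\dr>0$, then $\ell$ is
continuous and $\ell(0+)=1/\dr$.
\item There are a random measure $L$ with $\E L(ds)=U(ds)$, and a $\sigma$-finite measure
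$\bn$ on paths with $\bn(\zeta\in dw)=\Pi(dw)$, such that for measurable $F\ge0$,
\begin{equation}\label{comp}
\E\sum_{g\in\mathcal G}F(X^g,\Theta_gX)
=\E\int_{[0,\infty)}L(ds)\int\bn(d\omega)\,F(X^s,\omega).
\end{equation}
\item Under $\bn$, for a stopping time $T>0$ and on $\{T<\infty\}$, the path
$\omega_{T+\cdot}-\omega_T$ has law $\bP$ and is independent of the past. Moreover,
$\omega^*_\zeta=\omega_\zeta$ a.e.\ on $\{\zeta<\infty\}$.
\item If $\dr=0$ and $r(0+)<\infty$, then $\cL$ is discrete and $\bn=r(0+)\bP$.
\end{enumerate}
\end{theorem}

Compound Poisson processes are included. For them $0$ is a holding point of the reflected
process, and the formula for $\phi$ follows by letting $\epsilon\downarrow0$ in
$X_t-\epsilon t$.

We also need the dual statement, for the closure of $\{t\ge0:\widehat A(0,t)=t\}$. This set
is the closed range of a subordinator with exponent $\widehat\phi$. Formula \eqref{comp} and
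the Markov property in part 3 hold for it with a measure $\widehat\bn$, once $X^*$ is
replaced by $X^\#$ in the definitions of $X^g$ and $\Theta_g$. If $X$ is not compound
Poisson, this is Theorem \ref{exc} for $-X$. Otherwise the set is discrete, and this is the
fluctuation theory of strict ladder epochs. Since $\widehat\bn$-a.e.\ path is continuous at
time $a$, a left end $g$ satisfies $\widehat A(g,g+a)=g$ exactly when its gap has length at
least $a$, almost surely.

\begin{lemma}\label{rlem}
The functions $r$ and $\ell$ are strictly positive. The three cases of Theorem \ref{tri}
correspond respectively to
\[
\dr=0;\qquad\dr>0\mbox{ and }r(0+)=\infty;\qquad\dr>0\mbox{ and }r(0+)<\infty.
\]
In cases 1 and 2, $r$ is continuous on $(0,\infty)$, and $s\mapsto\nu_s$ is weakly
continuous on $[0,1]$.
\end{lemma}
\begin{proof}
The support of the potential measure $\widehat U$ is closed under addition, and $r$ is
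nonincreasing. So either $r>0$ everywhere, or $r\equiv0$. In the second event
$\widehat\phi$ is constant and $\rho=0$ a.e., which is excluded. The same argument applies
to $\ell$.

Since $\dr=1/\widehat\phi(\infty)$, formula \eqref{phi} shows that $\dr=0$ exactly in case
1. Next, $\dr>0$ and $r(0+)<\infty$ hold together if and only if $\cL$ a.s.\ begins with an
interval, that is, $X$ is nonincreasing on an initial interval. Then the positive jumps of
$X$ occur at a finite rate. Removing them leaves a L\'evy process with no positive jumps
that is initially nonincreasing, hence nonincreasing. So we are in case 3. The converse is
clear.

Differentiating $1/\widehat\phi$ with the help of \eqref{phi} gives
\begin{equation}\label{volterra}
t\,r(t)=\dr\,\rho(t)+\int_0^t\rho(t-s)\,r(s)\,ds\quad\mbox{for a.e. }t>0.
\end{equation}
The integral is continuous in $t$, being the convolution of a bounded function and a locally
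integrable one. In case 1 the first term vanishes. In case 2, $X$ is not a compound Poisson
process with drift, because a positive drift would give case 1 and any other drift case 3.
So $X_t$ has no atoms for $t>0$ \cite[Theorem 27.4]{Sato}, and $\rho$ is continuous. In both
cases the monotone function $r$ agrees a.e.\ with a continuous function, and is therefore
continuous.

Thus $\Pi$ has no atoms in $(0,\infty)$. By \eqref{comp}, a fixed $s>0$ is a.s.\ not the
right end of a gap. So $A(0,\cdot)$ is a.s.\ continuous at $s$, and $\nu_\cdot$ is weakly
continuous.
\end{proof}

\section{The argmin process of L\'evy processes}\label{s3}
We prove the Markov and semigroup properties in Section \ref{s31}, compute the kernel in
Section \ref{s32}, and study its regularity in Section \ref{s33}.

\subsection{Markov property}\label{s31}
As in \cite{PT}, the Markov property comes from splitting the path at its minimum. The
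splitting goes back to Millar \cite{Millar}; see also \cite{GP,Chaumont}. To obtain a
semigroup at every starting point, we need it under each of the laws
\[
\bM^0:=\bP\quad\mbox{and}\quad\bM^c:=\bn(\,\cdot\mid\zeta>c)\quad\mbox{for }c>0.
\]

\begin{lemma}\label{split}
Let $0\le v\le w$ and $0\le c\le w$, and put $g:=A(v,w)$. Under $\bM^c$, the conditional law
of $\Theta_g\omega$ given $\omega^g$ is $\bM^{w-g}$. The same holds for the two-sided
process $X$.
\end{lemma}
\begin{proof}
First let $c=v=0$. On $\{g<w\}$, $g$ is the only point of $\mathcal G\cap[0,w)$ with
$\zeta(\Theta_gX)>w-g$. So \eqref{comp} gives
\begin{equation}\label{last}
\E\big[F(X^g)\,G(\Theta_gX);\,g<w\big]
=\E\int_{[0,w)}L(ds)\,F(X^s)\,r(w-s)\,\bM^{w-s}(G),
\end{equation}
which is the claim on this event. On $\{g=w\}$, use the Markov property at $w$. The Markov
property at $v$ then covers $c=0$ with any $v$, as well as the two-sided process.

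Let $c>0$ and $v>0$. Under $\bM^{c\wedge v}$, the increments after $v$ have law $\bP$ and
are independent of the past, so the claim holds under $\bM^{c\wedge v}$. The law $\bM^c$ is
obtained from it by conditioning on $\{A(0,c)=0\}$. By Lemma \ref{window}, this event is
determined by $\omega^g$. So the claim holds under $\bM^c$.

Let $c>0$ and $v=0$. On $\{g=0\}=\{\zeta>w\}$, the claim is the definition of $\bM^w$. On
$\{\zeta\le w\}$ we have $g=A(\zeta,w)$, and we apply the first case to the path after the
stopping time $\zeta$.
\end{proof}

Formula \eqref{last} shows that $A(0,s)$ has law $r(s-g)U(dg)$ on $[0,s)$. Together with
Theorem \ref{exc}(1), this recovers \eqref{nu}. For $x\in[0,1]$ and $t\ge0$, define
\[
\alpha^x_t(\omega):=x-t+A\big((t-x)^+,\,1-x+t\big),
\]
and let $Q_t(x,\cdot)$ be the law of $\alpha^x_t$ under $\bM^{1-x}$.

\begin{proposition}\label{markov}
The kernels $Q_t$ form a semigroup on $[0,1]$, and $\alpha$ is Markov with this semigroup.
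\end{proposition}
\begin{proof}
Fix $s\ge0$, and let $g:=A(s,s+1)$ and $x:=g-s$. By Lemma \ref{window}, $A(u,u+1)$ is a
function of $X^g$ for $u\le s$, while
\[
A(s+t,s+t+1)-(s+t)=\alpha^x_t(\Theta_gX)\quad\mbox{for }t\ge0.
\]
By Lemma \ref{split}, $\Theta_gX$ has law $\bM^{1-x}$ given $X^g$. This is the Markov
property.

Now fix $x$ and work under $\bM^{1-x}$. Let $g:=A((s-x)^+,1-x+s)$ and $y:=\alpha^x_s$. Lemma
\ref{window} gives $\alpha^x_{s+t}(\omega)=\alpha^y_t(\Theta_g\omega)$, and by Lemma
\ref{split} the path $\Theta_g\omega$ has law $\bM^{1-y}$ given $\omega^g$. Hence
$Q_{s+t}=Q_sQ_t$.
\end{proof}

\subsection{Transition kernel}\label{s32}
\begin{proof}[Proof of Theorem \ref{kernel}]
It remains to identify $Q_t$. Put $c:=1-x$ and $v:=(t-x)^+$. If $t\ge1$, the window
$[v,v+1]$ starts after time $c$. The increments there are those of $X$, so
$Q_t(x,\cdot)=\nu_1$. The formula $Q_t(1,\cdot)=\nu_t$ holds by definition.

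Let $t<1$ and $x<1$. On $\{\zeta=w\}$ with $v<w\le c+t$, we have $A(v,c+t)=A(w,c+t)$. By the
Markov property of $\bn$ at $\zeta$,
\begin{equation}\label{restart}
\bn(\alpha^x_t\in\cdot\,,\ \zeta\in dw)=\nu_{c+t-w}\,\Pi(dw)\quad\mbox{for }v<w\le c+t.
\end{equation}
If $t\le x$, then $v=0$, and $\alpha^x_t=x-t$ on $\{\zeta>c+t\}$. Adding this atom to the
integral of \eqref{restart} over $(c,c+t]$ gives the second line of \eqref{Q}.

If $x<t$, then $0<v<c$, and we argue by subtraction, as is done for Brownian motion in
\cite{PT}. The Markov property at $v$ gives
$\bn(\alpha^x_t\in\cdot\,,\ \zeta>v)=r(v)\,\nu_1$. Subtracting the integral of
\eqref{restart} over $(v,c]$ gives the third line.
\end{proof}

For a strictly stable process, $\rho$ is constant, $r(t)=t^{\rho-1}/\Gamma(\rho)$ and
$\ell(t)=t^{-\rho}/\Gamma(1-\rho)$. Using
\[
(1-\rho)\int_c^z(z-w)^{-\rho}w^{\rho-2}\,dw=\frac{(z-c)^{1-\rho}c^{\rho-1}}{z},
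\]
we find that for $0<t<1$ the absolutely continuous part of $Q_t(x,dy)$ has density
\begin{equation}\label{stable}
\frac{\sin\pi\rho}{\pi}\cdot\frac{(1-y)^{\rho-1}}{y+t-x}
\Big[(y+t-1)_+^{1-\rho}+y^{-\rho}(t-x)_+^{\rho}(1-x)^{1-\rho}\Big].
\end{equation}
This is the kernel of \cite[Theorem 1.8]{PT}, where for $t\le x$ the exponent of
$(y+t-1)_+$ should read $1-\rho$.

\begin{proof}[Proof of Corollary \ref{univ}]
Suppose that $Y$ is a L\'evy process with $\rho_Y=\rho$ a.e.\ on $(0,1)$. By \eqref{phi},
there is $C>0$ such that
\[
\frac{1}{\widehat\phi_Y(\lambda)}=\frac{C}{\widehat\phi(\lambda)}
\exp\int_1^\infty e^{-\lambda t}\,\frac{\rho_Y(t)-\rho(t)}{t}\,dt.
\]
Expanding the exponential shows that $\widehat U_Y=C\widehat U$ on $[0,1]$. Similarly,
$U_Y=C^{-1}U$ on $[0,1]$. So $(\dr,r)$ is multiplied by $C$, and $(\widehat\dr,\ell)$ by
$C^{-1}$, on $(0,1)$. This extends to $\ell(1)$ if $\dr>0$, and to $r(1)$ if
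$\widehat\dr>0$, by continuity; note that $\dr\,\widehat\dr=0$. Hence the measures $\nu_s$
are unchanged, and so is $Q_t(x,\cdot)$ for $\nu_1$-a.e.\ $x$.

Conversely, the law of $\alpha$ determines the atom $r(1-x+t)/r(1-x)$ for a.e.\
$x\in(t,1)$, and so determines $r$ on $(0,1)$ up to a constant factor. Then $\nu_1$
determines $U$ on $[0,1)$ up to the inverse factor. By \eqref{volterra}, for a.e.\ $s<1$,
\[
\int_{[0,s)}(s-g)\,r(s-g)\,U(dg)=(\rho*\widehat U*U)(s)=\int_0^s\rho(t)\,dt.
\]
So $\rho$ is determined a.e.\ on $(0,1)$. Finally, a non-zero symmetric process which is not
compound Poisson has $\rho\equiv1/2$.
\end{proof}

\subsection{Feller and strong Markov property}\label{s33}
The Feller property is decided at $x=t$, where the last two lines of \eqref{Q} meet. For
$v>0$, let
\[
M_v:=\bn\big(A(v,v+1)-v\in\cdot\,,\ \zeta>v+1\big)
=r(v)\,\nu_1-\int_{(v,v+1]}\nu_{v+1-w}\,\Pi(dw).
\]
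This is a positive measure of mass $r(v+1)$. For $x<t<1$,
\begin{equation}\label{QM}
r(1-x)\,Q_t(x,\cdot)=M_{t-x}+\int_{(1-x,\,1-x+t]}\nu_{1-x+t-w}\,\Pi(dw),
\end{equation}
and the integral is carried by $[1-t,1]$.

\begin{lemma}\label{Mlem}
For $0<h<1$, let $F_v(h):=\int_{[0,h]}r(v+h-s)\,U(ds)$. Then
\[
r(1)\,F_v(h)\le M_v[0,h]\le r(1-h)\,F_v(h),
\]
and $F_v(h)$ increases to $1-\dr\,\ell(h)$ as $v\downarrow0$.
\end{lemma}
\begin{proof}
On $[0,1)$, the measure $\nu_s(dy)/r(1-y)$ is the translate of $U$ by $1-s$. Therefore
\[
\int_{[0,h]}\frac{M_v(dy)}{r(1-y)}
=\int_{[0,h]}\big(r(v)-\Pi(v,v+h-s]\big)\,U(ds)=F_v(h).
\]
The bounds follow because $r$ is nonincreasing. By monotone convergence, $F_v(h)$ increases
to $\int_{[0,h)}r(h-s)U(ds)=\Pb(A(0,h)<h)=1-\dr\,\ell(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
By Lemma \ref{rlem}, the three cases are exclusive and exhaustive.

{\bf Step 1: continuity for $x\ne t$ in cases 1 and 2.} Fix $0<t<1$. By Lemma \ref{rlem} and
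dominated convergence, $x\mapsto Q_t(x,\cdot)$ is weakly continuous on $[0,t)$ and on
$[t,1)$. Let $c=1-x\downarrow0$. If $r(0+)=\infty$, the probability measures
$1_{\{w>c\}}\Pi(dw)/r(c)$ converge to $\delta_0$, so $Q_t(x,\cdot)\to\nu_t$. Otherwise
$\dr=0$ and $\bn=r(0+)\bP$, and the limit is
\[
\frac{r(t)}{r(0+)}\,\delta_{1-t}+\int_{(0,t]}\nu_{t-w}\,\frac{\Pi(dw)}{r(0+)}.
\]
This equals $\nu_t$, as one sees by decomposing $\bP$ at $\zeta$. So we also have
continuity at $x=1$.

{\bf Step 2: the Feller property in case 1.} Here $\dr=0$. Lemma \ref{Mlem} gives
$\liminf_{v\downarrow0}M_v[0,h]\ge r(1)$ for every $h\in(0,1)$, while $M_v$ has mass at most
$r(1)$. Hence $M_v\to r(1)\delta_0$ weakly. By \eqref{QM}, $Q_t(x,\cdot)\to Q_t(t,\cdot)$ as
$x\uparrow t$. With Step 1, $Q_t$ maps $C[0,1]$ into itself. Moreover,
$Q_t(x,\cdot)\to\delta_x$ as $t\downarrow0$. This follows from \eqref{Q} for $x>0$, and from
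$Q_t(0,\cdot)\ge M_t/r(1)$ for $x=0$. So the semigroup is Feller.

{\bf Step 3: no Feller semigroup if $\dr>0$.} Take $t=1/2$. For $1/2<x<3/4$, the atom of
$Q_t(x,\cdot)$ at $x-t$ has mass at least $\eta:=r(1)/r(1/4)>0$. For $x<1/2$ and $h<1/2$,
\eqref{QM} and Lemma \ref{Mlem} give
\[
Q_t(x,[0,h])\le\frac{r(1/2)}{r(1)}\,\big(1-\dr\,\ell(h)\big).
\]
Since $\ell(0+)=1/\dr$, we can choose $h$ so that this is at most $\eta/2$. Take a
continuous $f$ with $1_{[0,h/2]}\le f\le1_{[0,h]}$. Then $Q_tf\le\eta/2$ to the left of
$1/2$, and $Q_tf\ge\eta$ just to the right. The law $\nu_1$ has a positive density on
$(0,1)$, so any other transition kernel gives a function equal to $Q_tf$ Lebesgue-a.e. No
such function is continuous.

{\bf Step 4: the strong Markov property in case 2.} Let $f\in C[0,1]$ and $\lambda>0$. By
Step 1, for each $x$ the function $Q_tf$ is continuous at $x$ for all $t\neq x$. Hence
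$R_\lambda f:=\int_0^\infty e^{-\lambda t}Q_tf\,dt$ is continuous on $[0,1]$. Let $T$ be a
stopping time, and let $E\subset\{T<\infty\}$ be an event prior to $T$. The simple Markov
property applies at the times $2^{-n}(\lfloor2^nT\rfloor+1)$. Letting $n\to\infty$ and using
the right-continuity of $\alpha$, we get
\[
\int_0^\infty e^{-\lambda t}\,\E[f(\alpha_{T+t});E]\,dt=\E[R_\lambda f(\alpha_T);E].
\]
The right limits $Q_{t+}f(x)$ exist, because $t+\alpha^x_t$ is nondecreasing. Uniqueness of
Laplace transforms now gives $\E[f(\alpha_{T+t});E]=\E[Q_{t+}f(\alpha_T);E]$ for all $t$.

{\bf Step 5: failure in case 3.} Here $\cL$ begins with an interval, whose length is
exponential with rate $r(0+)/\dr\in(0,\infty)$, and this interval is followed by a gap. The
event $\{\alpha_0=1\}$ has probability $\dr\,\ell(1)>0$, and is independent of $\Theta_1X$.
On this event, $\alpha_u=1-u+A(0,u)$ for $u<1$, with $A$ computed from $\Theta_1X$. Hence
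$\Pb(\alpha_u=1\mid\alpha_0=1)\to1$ as $u\downarrow0$.

Let $T:=\inf\{t:\alpha_t<1\}$ and $E:=\{\alpha_0=1,\,T<1\}$. Then $\Pb(E)>0$. On $E$ we have
$\alpha_T=1$, and $\alpha_{T+u}=1-u$ for all small $u$. So
$\Pb(\alpha_{T+u}=1\mid E)\to0$. Thus the process evolves differently from the state $1$ at
time $0$ and at time $T$, and it is not strong Markov.
\end{proof}

\section{The $(a,b)$-minima set of L\'evy processes}\label{s4}
We identify the first minimum in Section \ref{s41}, treat the increments in Section
\ref{s42}, and specialize to Brownian motion in Section \ref{s43}.

\subsection{The first minimum}\label{s41}
If $A(t,t+b)=t$, then $A(0,t)$ is the left end of a gap of $\cL$ longer than $b$. So $J_b$
is the left end of the first such gap. Likewise, $\widehat J_a$ is the left end of the first
dual gap of length at least $a$. Both are a.s.\ finite by Lemma \ref{rlem}. Deleting the
long jumps of the ladder time subordinators gives
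\[
\Phi_b(\lambda,0)=\frac{r(b)}{\phi(\lambda)+\int_{(b,\infty)}e^{-\lambda w}\Pi(dw)},\qquad
\widehat\Phi_a(\lambda,0)
=\frac{\ell(a)}{\widehat\phi(\lambda)+\int_{[a,\infty)}e^{-\lambda w}\widehat\Pi(dw)}.
\]
Since $\phi(\lambda)\widehat\phi(\lambda)=\lambda$ and both factors are at least $1$ for
$\lambda\ge1$,
\begin{equation}\label{limit}
\lambda\,\widehat\Phi_a(\lambda,0)\,\Phi_b(\lambda,0)\longrightarrow\ell(a)\,r(b)
\quad\mbox{as }\lambda\to\infty.
\end{equation}
Let $\widehat\bM^a$ be $\widehat\bn$ conditioned on the gap having length at least $a$, and
let $m(\xi):=\widehat\bM^a(e^{i\xi\omega_a})$. By the dual of \eqref{comp}, the
post-$\widehat J_a$ path has law $\widehat\bM^a$ and is independent of the
pre-$\widehat J_a$ path. Hence
\begin{equation}\label{meander}
\E\exp\big(-\lambda(\widehat J_a+a)+i\xi X_{\widehat J_a+a}\big)
=\widehat\Phi_a(\lambda,\xi)\,e^{-\lambda a}\,m(\xi).
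\end{equation}

Now put $\mathcal R:=\{t\ge a:A(t-a,t)=t\}$ and $D:=\inf\mathcal R$. Both $D$ and
$\widehat J_a+a$ are stopping times of $X$. The next lemma is a continuous analogue of the
fact that a word and its reversal have the same waiting time in an i.i.d.\ sequence; compare
Guibas and Odlyzko \cite{GO}.

\begin{lemma}\label{reverse}
$(D,X_D)\ed(\widehat J_a+a,\,X_{\widehat J_a+a})$.
\end{lemma}
\begin{proof}
Fix $t>a$, and let $\widetilde X_u:=X_t-X_{(t-u)-}$ for $0\le u\le t$. This path has the law
of $X$ on $[0,t]$. Almost surely $\widetilde X_t=X_t$, and
$X^*_s=X_t-\widetilde X^\#_{t-s}$ for $0\le s\le t$. So $\mathcal R$ meets $[a,t]$ if and
only if the path $\widetilde X$ has $\widehat A(u,u+a)=u$ for some $u\in[0,t-a]$. It follows
that for all but countably many $t$,
\[
\E[e^{i\xi X_t};\,D\le t]=\E[e^{i\xi X_t};\,\widehat J_a+a\le t].
\]
For any stopping time $\tau$, the strong Markov property of $X$ gives
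\[
\E[e^{-\lambda\tau+i\xi X_\tau};\,\tau<\infty]
=(\lambda+\Psi(\xi))\int_0^\infty e^{-\lambda t}\,\E[e^{i\xi X_t};\,\tau\le t]\,dt.
\]
Applying this to both stopping times proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minima}(1)]
We first check that a.s.
\begin{equation}\label{atD}
X_D\le X^*_s\quad\mbox{for all }s\in(D-a,D].
\end{equation}
If $D$ is a limit from the right of points of $\mathcal R$, this follows by passing to the
limit. Otherwise $D\in\mathcal R$, and we only need to exclude an upward jump at $D$. At such
a jump, $D$ would belong to the predictable set
\[
\{t\in[a,D]:X_{t-}\le X^*_s\mbox{ for all }s\in[t-a,t)\}.
\]
This set is contained in $\mathcal R\cap[a,D]\subset\{D\}$, so it has Lebesgue measure zero.
By the compensation formula for jumps, it a.s.\ contains no jump time. This proves
\eqref{atD}. In particular $X^*_D=X_D$.

Let $g:=D+J_b(\Theta_DX)$, so that $g=A(D,g+b)$. If $g>D$, then \eqref{atD} shows that
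$g\in\cM_{a,b}$. If $g=D$, then $\mathcal R$ has no point in $(D,D+a\wedge b]$. So
$D\in\mathcal R$, and again $g\in\cM_{a,b}$. Conversely, each $t\in\cM_{a,b}$ satisfies
$t\ge D$ and $A(t,t+b)=t$, whence $t\ge g$. Therefore
\[
T_1=D+J_b(\Theta_DX).
\]
The strong Markov property at $D$ and Lemma \ref{reverse} yield \eqref{JJ}.
\end{proof}

\subsection{Renewal structure}\label{s42}
Let $\cM':=\{t\in\R:A(t-a,t+b)=t\}$. This set is stationary, and its points are at least
$a\wedge b$ apart. So it has a finite intensity $c$. Since $T_1<\infty$ a.s., we have $c>0$,
and all the $T_i$ are finite.

\begin{lemma}\label{exit}
For measurable $F\ge0$,
\[
\E\sum_{t\in\cM'}F(X^t,\Theta_tX)=\E\sum_{t\in\cM'}\int F(X^t,\omega)\,\bM^b(d\omega).
\]
The dual formula holds for the set $\{t:\widehat A(t-b,t+a)=t\}$, with $\widehat\bM^a$ in
place of $\bM^b$.
\end{lemma}
\begin{proof}
Fix $s\in\R$, and consider the ladder set of $X$ started at time $s$. The points of
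$\cM'\cap[s,s+a)$ are the left ends $g\in[s,s+a)$ of its gaps such that
$\zeta(\Theta_gX)>b$ and $A(g-a,g)=g$. The last condition depends only on $X^g$. By
\eqref{comp}, the two sums restricted to $[s,s+a)$ have the same mean. Now sum over
$s\in a\mathbb Z$. The dual formula is proved in the same way, with intervals of length $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minima}(2)]
Let $t\in\cM'$. By Lemma \ref{window}, a time $s<t$ lies in $\cM'$ if and only if
$A(s-a,(s+b)\wedge t)=s$. A time $s>t$ lies in $\cM'$ if and only if
$A((s-a)\vee t,s+b)=s$. So $X^t$ tells us whether $t=T_i$, and determines the pairs
$(T_j,X^*_{T_j})$ for $j\le i$. The next increment is a fixed functional of $\Theta_tX$. By
Lemma \ref{exit}, $\Theta_{T_i}X$ has law $\bM^b$ and is independent of $X^{T_i}$. This
proves the independence statements.

We compute $W:=\E\sum_{j\ge1}\exp(-\lambda T_j+i\xi X^*_{T_j})$ in two ways. By \eqref{JJ},
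\eqref{meander} and the independence just proved,
\[
W=\frac{\widehat\Phi_a(\lambda,\xi)\,e^{-\lambda a}\,m(\xi)\,\Phi_b(\lambda,\xi)}
{1-\E e^{-\lambda\Delta+i\xi Z}}.
\]
Next, $\widetilde X_u:=-X_{(-u)-}$ has the same law as $X$. A time $t$ lies in $\cM'$ if and
only if $-t$ lies in the dual set of Lemma \ref{exit} for $\widetilde X$. For $t>0$, the
dual post-$(-t)$ path of $\widetilde X$ takes the value
$\widetilde X_0-\widetilde X^\#_{-t}=X^*_t$ at time $t$. Under $\widehat\bM^a$, the
increments after time $a$ are those of $X$. So the dual formula gives
\[
W=c\int_a^\infty e^{-\lambda t}\,\widehat\bM^a(e^{i\xi\omega_t})\,dt
=\frac{c\,e^{-\lambda a}\,m(\xi)}{\lambda+\Psi(\xi)}.
\]
The function $m$ is the characteristic function of a nonpositive variable. It extends
analytically to the lower half-plane, continuously up to the boundary. By the reflection
principle, it cannot vanish on an interval. We may therefore cancel $m(\xi)$ for a dense set
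of $\xi$, and by continuity
\[
c\,\big(1-\E e^{-\lambda\Delta+i\xi Z}\big)
=(\lambda+\Psi(\xi))\,\widehat\Phi_a(\lambda,\xi)\,\Phi_b(\lambda,\xi)
\quad\mbox{for all }\xi.
\]
Taking $\xi=0$ and $\lambda\to\infty$, we find from \eqref{limit} that $c=\ell(a)r(b)$.
\end{proof}

\subsection{The Brownian case}\label{s43}
\begin{proof}[Proof of Corollary \ref{BM}]
Here $r(t)=\ell(t)=1/\sqrt{\pi t}$, so $\ell(a)r(b)=1/(2pq)$. Indexed by the depth of the
minimum, the lengths of the excursions above the minimum form a Poisson process with
intensity $dw/\sqrt{2\pi w^3}$. Lengths exceeding $b$ occur at rate $1/q$, and
\[
\int_0^b(1-e^{-\lambda w})\frac{dw}{\sqrt{2\pi w^3}}=\frac{\chi(\lambda b)-1}{q}.
\]
Hence $\Phi_b(\lambda,\xi)=1/(\chi(\lambda b)+iq\xi)$, and by symmetry
$\widehat\Phi_a(\lambda,\xi)=1/(\chi(\lambda a)-ip\xi)$. Now \eqref{WH} becomes
\eqref{BMgap}. Letting $\lambda\downarrow0$,
\[
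\E e^{i\xi Z}=\frac{1+i(q-p)\xi}{(1-ip\xi)(1+iq\xi)}
=\frac{q}{p+q}\cdot\frac1{1-ip\xi}+\frac{p}{p+q}\cdot\frac1{1+iq\xi}.
\]
Under $\widehat\bM^a$, $-\omega_a$ is the endpoint of a Brownian meander of length $a$. It
has the Rayleigh law of $\sqrt{2a\,\mathbf e_3}$. The law of $B_{T_1}$ then follows from
\eqref{JJ} and \eqref{meander}.
\end{proof}

\section{The argmin process of self-similar processes}\label{s5}
In this section $X$ is self-similar with stationary increments, and we prove Theorem
\ref{converse}. We show that the Markov property forces first the invariant law, and then
the whole law of $\alpha$.

\subsection{The invariant law}\label{s51}
Let $E_s:=\{A(s,s+T)=s\mbox{ for all }T>0\}$. By scaling, $\Pb(A(0,T)=0)$ does not depend on
$T$, so $\{\alpha_s=0\}=E_s$ a.s. By scaling again, $\Pb(E_0\cap E_s)$ does not depend on
$s>0$. It tends to $\Pb(E_0)$ as $s\downarrow0$, because a measurable stationary process is
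continuous in probability. Hence $E_s=E_0$ a.s. The same argument applies to
$\{\alpha_s=1\}$.

Thus the event $\{0<\alpha_0<1\}$ is a.s.\ invariant under shifts and scaling, and $\alpha$
is constant outside it. This event is determined by each $\alpha_s$. So $\alpha$ is Markov
if and only if it is Markov given this event. From now on we assume that $0<\alpha_0<1$ a.s.
Stable argmin processes are Markov by Theorem \ref{kernel}, so it remains to prove the
converse.

Let $c(a,b)$ be the intensity of the stationary set $\{t:A(t-a,t+b)=t\}$. Such intensities
were used by Shen \cite{Shen} to study the location of the supremum. The function $c$ is
finite and nonincreasing in each variable, and $c(\lambda a,\lambda b)=c(a,b)/\lambda$.
Hence it is continuous. For $0<s<s+\epsilon<T$,
\[
\epsilon\,c(s+\epsilon,T-s)\le\Pb(s\le A(0,T)<s+\epsilon)\le\epsilon\,c(s,T-s-\epsilon).
\]
So $A(0,T)$ has density $c(s,T-s)$ on $(0,T)$. In particular $c\not\equiv0$, and then $c>0$
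everywhere by monotonicity and scaling.

\begin{lemma}\label{beta}
If $\alpha$ is Markov, then $c(a,b)=\ell(a)r(b)$, where $\ell(a)=a^{-\rho}/\Gamma(1-\rho)$
and $r(b)=b^{\rho-1}/\Gamma(\rho)$ for some $\rho\in(0,1)$.
\end{lemma}
\begin{proof}
Extend $\alpha$ to negative times. Let $u,w>0$ and $w<x<1-u$. On $\{\alpha_0=x\}$, the past
event $\{\alpha_{-u}=x+u\}$ means that $A(-u,1)=x$. The future event $\{\alpha_w=x-w\}$
means that $A(0,1+w)=x$. Their intersection means that $A(-u,1+w)=x$. Conditional
independence and the continuity of $c$ give
\[
c(a+u,b+w)\,c(a,b)=c(a+u,b)\,c(a,b+w)
\]
for $(a,b)=(x,1-x)$. By scaling, this holds for all $a,b>0$, whenever $u<b$ and $w<a$.
Every compact rectangle in $(0,\infty)^2$ can be cut into rectangles of this kind. So $c$ is
a product of a function of $a$ and a function of $b$. Homogeneity and continuity force
$c(a,b)=Ca^{-\rho}b^{\rho-1}$. The condition $\int_0^1c(x,1-x)\,dx=1$ gives $0<\rho<1$ and
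fixes $C$.
\end{proof}

\subsection{Uniqueness of the transition law}\label{s52}
\begin{proposition}\label{unique}
If $\alpha$ is Markov, it has the law of the argmin process of a strictly stable process
with the positivity parameter $\rho$ of Lemma \ref{beta}.
\end{proposition}
\begin{proof}
Fix $0<t<1$. We first show that $\rho$ determines the law of $(\alpha_0,\alpha_t)$ on the
set $\{(x,y):x>t\}$. Let $I\subset(t,1)$ be a Borel set, and let $E:=\{\alpha_0\in I\}$. On
$E$, for $0<u\le t$, we have $A(u,u+1)=A(0,1+u)$. Almost surely this time either equals
$A(0,1)$ or lies in $(1,1+u)$. The first alternative has probability
$\int_Ic(x,1-x+u)\,dx$, which is determined by $\rho$. For the second, put
\[
m_u(dz):=\Pb\big(E,\ A(0,1+u)-1\in dz\big)\quad\mbox{for }0<z<u.
\]
If $0<z<u<t$, then $A(0,1+t)=1+z$ implies $A(0,1+u)=1+z$. Given $\alpha_u=1+z-u$ and the
past of $\alpha$, the location of the minimum stays unchanged up to time $t$ with
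probability $r(t-z)/r(u-z)$. This follows from the Markov property and Lemma \ref{beta}.
Hence $m_u(dz)=r(u-z)V(dz)$ on $(0,u)$, where $V(dz):=m_t(dz)/r(t-z)$. Comparing total
masses,
\[
\int_{(0,u)}r(u-z)\,V(dz)=\int_I\big[c(x,1-x)-c(x,1-x+u)\big]\,dx\quad\mbox{for }0<u\le t.
\]
Since $\ell*r=1$, convolving with $\ell$ expresses $V(0,u)$ in terms of $\rho$ and $I$. So
$m_t$ is determined, as claimed.

This argument uses only the total order of Section \ref{s21}, and not the rule for breaking
ties. It therefore applies to the time-reversed order. Thus $\rho$ also determines the law
of $(\alpha_0,\alpha_t)$ on $\{y<1-t\}$.

The stable process satisfies the same hypotheses. So the two laws of $(\alpha_0,\alpha_t)$
agree outside the square $[0,t]\times[1-t,1]$, and give the same mass to this square. By
\eqref{stable}, as $t\downarrow0$ this mass is at most a constant times
\[
(t^\rho+t^{1-\rho})\int_0^tx^{-\rho}\,dx\int_{1-t}^1(1-y)^{\rho-1}\,dy=o(t).
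\]
The two laws are therefore at total variation distance $o(t)$.

Finally, sample both processes at the times $0,t,\dots,nt$. We get two stationary Markov
chains with the same invariant law. Replacing the transitions one at a time shows that their
laws are at distance at most $n\cdot o(t)$. Take $t=2^{-j}$ and $n=N2^j$, and let
$j\to\infty$. The finite-dimensional laws at dyadic times in $[0,N]$ coincide.
Right-continuity completes the proof.
\end{proof}

\subsection{Fractional Brownian motion}\label{s53}
Let $X$ be fractional Brownian motion with index $H$. Molchan \cite{Molchan} proved that
\[
\Pb\Big(\min_{[0,T]}X\ge-1\Big)=T^{-(1-H)+o(1)}\quad\mbox{as }T\to\infty.
\]
We recall how this passes to the location of the minimum. Put
$p_T:=\Pb(A(0,T)\le1)=\Pb(\alpha_0\le1/T)$. By scaling and Gaussian tail bounds,
\[
p_T\le\Pb\Big(\min_{[0,T]}X\ge-\log T\Big)+\Pb\Big(\min_{[0,1]}X<-\log T\Big)
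=T^{-(1-H)+o(1)}.
\]
For a lower bound, let $Y_T:=\min_{[1,T]}X-\min_{[0,T]}X$. With
$\mu:=-\E\min_{[0,1]}X>0$, we have
\[
\E Y_T=\mu\,\big(T^H-(T-1)^H\big)\sim\mu HT^{H-1}.
\]
The variable $Y_T$ vanishes unless $A(0,T)\le1$. It is bounded by $X_1-\min_{[0,1]}X$,
which has Gaussian tails. Hence $\E Y_T\le p_T\log T+o(1/T)$. The two bounds together give
$\Pb(\alpha_0\le\epsilon)=\epsilon^{1-H+o(1)}$ as $\epsilon\downarrow0$.

These estimates do not depend on how ties are broken. By time reversal, we also have
$\Pb(\alpha_0\ge1-\epsilon)=\epsilon^{1-H+o(1)}$. In particular $0<\alpha_0<1$ a.s. If
$\alpha$ is Markov, Lemma \ref{beta} shows that these two exponents are $1-\rho$ and $\rho$.
So $1-\rho=1-H=\rho$, and $H=1/2$. For $H=1/2$ the process is Brownian motion, and $\alpha$
is Markov. This completes the proof of Theorem \ref{converse}.

\end{document}
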